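\documentclass[11pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}

\title{A Short Proof that Mixtures of Two Gaussians\\ Can Be Learned Robustly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kane proved that an equal-weight mixture of two arbitrary Gaussians in $\R^d$ can be learned in polynomial time, to total variation error $\poly(\eps)$, when an adversary replaces an $\eps$-fraction of the samples. We give a short, self-contained proof. A single filter either separates the two components or makes the data satisfy a Poincar\'e inequality. In the second case the cumulants of the filtered data are accurate, and the parameters follow from one cube root and one square root. The algorithm is deterministic, and uses no sum-of-squares program, clustering theorem or hypothesis selection.
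\end{abstract}

\section{Introduction}

\subsection{Background}

The problem of fitting a mixture of two Gaussians to data goes back to Pearson \cite{pearson}, who used the method of moments. Kalai, Moitra and Valiant \cite{kmv} made this method efficient in high dimensions, and Hardt and Price \cite{hp} obtained nearly optimal sample bounds. These algorithms do not tolerate outliers. Efficient estimators that do were first found for a single Gaussian \cite{dkk,lrv}, and later for mixtures whose components barely overlap \cite{jv,bk,dhkk}. Kane \cite{kane} removed the separation assumption for two components of equal weight. Our purpose is to prove his theorem from textbook facts.

\subsection{Our Results}

We use the same noise model as \cite{kane}.

\begin{definition}[Strong Contamination Model]
A set of $N$ \emph{$\eps$-noisy samples} from $X$ is produced by drawing $N$ independent samples from $X$ and letting an adversary, who sees all of them, change up to $\eps N$ of them at will. The algorithm chooses $N$ and receives one such set.
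\end{definition}

\begin{theorem}\label{mainTheorem}
Let $X=(G_1+G_2)/2$, where $G_1$ and $G_2$ are any Gaussians in $\R^d$. There is a deterministic algorithm that takes $\eps$-noisy samples from $X$, runs in time $\poly(d/\eps)$, and outputs Gaussians $\hat G_1,\hat G_2$ such that, with probability at least $2/3$ and up to relabeling,
$$
\dtv(G_i,\hat G_i)=O(\eps^{1/480}) \qquad (i=1,2).
$$
In particular, $\hat X=(\hat G_1+\hat G_2)/2$ satisfies $\dtv(X,\hat X)=O(\eps^{1/480})$.
\end{theorem}

The covariances may be singular. As in \cite{kane}, we do not track numerical precision: arithmetic on real numbers and eigendecompositions are taken to be exact.

\subsection{Comparison with Prior Work}

The proof in \cite{kane} treats far-apart components by citing the sum-of-squares clustering theorem of \cite{dhkk}. For overlapping components it robustly estimates the covariance, the mean and two Hermite moment tensors. It then decomposes the tensors by random contractions and guessing, and runs a tournament among the resulting hypotheses.

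Liu and Moitra \cite{lm} and Bakshi et al.\ \cite{bdjkkv} extended the theorem to any fixed number of components, again using sum-of-squares. Diakonikolas, Kane, Lee, Pensia and Pittas \cite{dklpp} replaced the partial clustering step of \cite{bdjkkv} by a spectral algorithm. This gives the only earlier proof we know of that avoids sum-of-squares. It needs a recursive list-decoding algorithm for covariances together with the remaining parts of \cite{bdjkkv}, including a tensor decomposition that outputs a list of candidates. A recent preprint on learning mixtures \cite{psd}, of which we have seen only excerpts, builds on the sum-of-squares list-decoding algorithm of \cite{ik}.

These later results are more general than Theorem \ref{mainTheorem}, and our contribution is the simplicity of the proof. One four-step loop replaces the clustering theorem and all of the robust estimators. Two singular vector computations replace the tensor decomposition. Nothing is guessed, so no tournament is needed. The only results we quote are three standard inequalities for a single Gaussian (Fact \ref{gaussFact}) and the Vapnik--Chervonenkis inequality for slabs.

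Several ingredients are borrowed.
\begin{itemize}
\item Filtering while renormalizing by the current covariance comes from \cite{dkk}, and we use the same weight update as \cite{kane}. The idea that a polynomial of large variance either exposes outliers or divides the data is from \cite{dks,dklpp}.
\item The polynomials of Section \ref{cumulantSec}, and the bound on them by repeated use of a Poincar\'e inequality, appear in Kothari and Steinhardt \cite{ks}; see also Li and Liu \cite{ll}. Those papers assume the inequality for the clean distribution, while we enforce it on the corrupted data.
\item Reading the difference of the means from order six, and then the difference of the covariances from order four, is the plan of \cite{kane}. Roots of noisy polynomials are also extracted in \cite{bhkx}, with entrywise rather than Frobenius error.
\item Cutting the data along a direction in which an estimated component is thin follows the spectral separation step of \cite{bdjkkv}.
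\end{itemize}

\subsection{Techniques}

Scale the data to have covariance $\delta I$, where $\delta$ is small, and look for a polynomial $q$ of degree at most six whose variance on the data exceeds the mean of $|\nabla q|^2$. By the Gaussian Poincar\'e inequality, such a $q$ is nearly constant on each component. If the two constants are far apart, the sign of $q$ separates the components. If they are close, most of the variance of $q$ comes from outliers, whose weight we can then reduce.

When no such $q$ remains, the data satisfy a Poincar\'e inequality in degree six. This forces their first six cumulants to be close to those of $X$ in Frobenius norm.

The cumulant generating function of $X$ is $a+\log\cosh b$ for two quadratic polynomials $a$ and $b$. Expanding it reduces parameter recovery to finding a quadratic form $f$ from a noisy copy of $f^2$ or $f^3$. By the chain rule, $f$ is the top singular vector of an explicit linear map built from that power.

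Accurate parameters give small total variation error unless a component is very thin in some direction, and in that case a slab separates the components. Whenever the components have been separated, the same filter learns each of them.

\subsection{Structure of the Paper}

Section \ref{backgroundSec} collects preliminaries. Section \ref{filterSec} presents the filter, and Section \ref{cumulantSec} shows that its output has accurate cumulants. Section \ref{parameterSec} converts cumulants to parameters. Section \ref{combineSec} proves Theorem \ref{mainTheorem}, and Section \ref{conclusionsSec} discusses the limits of the argument.

\section{Background}\label{backgroundSec}

\subsection{Notation}

Constants in $O(\cdot)$ are absolute; in particular, they do not depend on $d$. We assume throughout that $\eps$ and $\delta$ are positive and smaller than a suitable absolute constant. For larger $\eps$, Theorem \ref{mainTheorem} is trivial. We write $\E_Q$ and $\var_Q$ for expectation and variance under $Q$, and $|w|$ for the total mass of a measure $w$.

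\subsection{Gaussian Inequalities}

\begin{fact}\label{gaussFact}
Let $G=N(\mu,\Sigma)$, and let $q$ be a polynomial of degree at most $m$.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Poincar\'e inequality \cite[Chapter 3]{blm})} If $\Sigma\preceq \lambda I$, then $\var_G\, q\leq \lambda\, \E_G|\nabla q|^2$.
\item \emph{(Hypercontractivity \cite[Chapters 9 and 11]{odonnell})} $\E_G\, q^4\leq 9^m(\E_G\, q^2)^2$.
\item \emph{(See \cite[Section 2]{dkk})} If $\hat\Sigma\succeq \theta I$ with $0<\theta\leq 1$, then
$$\dtv(G,N(\hat\mu,\hat\Sigma))=O\big((|\mu-\hat\mu|+\|\Sigma-\hat\Sigma\|_F)/\theta\big).$$
\end{enumerate}
\end{fact}

\subsection{Forms and Cumulants}

A \emph{form} is a real homogeneous polynomial. A form of degree $m$ equals $\langle T,z^{\otimes m}\rangle$ for a unique symmetric tensor $T$. We identify the two, and give forms the Frobenius inner product and norm of their tensors.

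\begin{lemma}\label{normLemma}
Let $f$ and $g$ be forms, with $f$ of degree $m$. Then
$$
\|fg\|\leq \|f\|\,\|g\|,\qquad \sum_j\|\partial_j f\|^2=m^2\|f\|^2,\qquad \|f^k\|^2\geq \frac{(m!)^k}{(mk)!}\,\|f\|^{2k}.
$$
\end{lemma}
\begin{proof}
The tensor of $fg$ is the symmetrization of a tensor product, and symmetrizing does not increase the norm. The tensor of $\partial_jf$ is $m$ times the $j$th slice of the tensor of $f$. For the last claim, let $Z$ have independent standard complex Gaussian entries. The monomials $Z^\alpha$ are orthogonal with $\E|Z^\alpha|^2=\alpha!$, so $\E|f(Z)|^2=m!\,\|f\|^2$. Apply the same identity to $f^k$, and use $\E|f(Z)|^{2k}\geq(\E|f(Z)|^2)^k$.
\end{proof}

For a distribution $Y$, let $M_Y(z)=\E_{x\sim Y}\,e^{z\cdot x}$, regarded as a formal power series. The \emph{cumulant} $\kappa_m(Y)$ is the degree-$m$ part of $\log M_Y$. If $Y$ has mean $\mu$ and covariance $\Sigma$, then $\kappa_1=\mu\cdot z$ and $\kappa_2=z^T\Sigma z/2$. For a Gaussian, all higher cumulants vanish. For finitely supported $Y$ and fixed $m$, the form $\kappa_m(Y)$ can be computed in polynomial time.

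\subsection{Good Samples}

We use the randomness of the samples only to establish the following condition.

\begin{definition}\label{goodDef}
A finitely supported distribution $P$ is \emph{$\eps$-good} for a Gaussian $G$ if
\begin{enumerate}[label=(\roman*)]
\item $|\E_Pf-\E_Gf|\leq \eps\,(\E_Gf^2)^{1/2}$ for every polynomial $f$ of degree at most $24$, and
\item $|P(S)-G(S)|\leq\eps$ for every slab $S=\{x: s\leq v\cdot x\leq t\}$.
\end{enumerate}
A finitely supported distribution $D$ is an \emph{$\eps$-corrupted data set} for $(G_1,G_2)$ if $\dtv(D,P)\leq\eps$ for some $P=(P_1+P_2)/2$ in which each $P_i$ is $\eps$-good for $G_i$.
\end{definition}

\begin{lemma}\label{sampleLemma}
For some $N=\poly(d/\eps)$, with probability at least $2/3$ the empirical distribution of $N$ $\eps$-noisy samples from $X$ is a $2\eps$-corrupted data set for $(G_1,G_2)$, whatever the adversary does.
\end{lemma}
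\begin{proof}
Condition on which component produced each clean sample, and let $P_i$ be the empirical distribution of the $n_i$ samples from $G_i$. With probability at least $0.99$ we have $|n_i/N-1/2|\leq\eps$. In that case the noisy empirical distribution is within $2\eps$ of $(P_1+P_2)/2$.

Let $f_1,\ldots,f_r$ be an orthonormal basis for the polynomials of degree at most $24$ in $L^2(G_i)$, so that $r\leq(d+1)^{24}$. The sum $\sum_j(\E_{P_i}f_j-\E_{G_i}f_j)^2$ has expectation at most $r/n_i$. For large enough $N$ it is therefore at most $\eps^2$ with probability $0.99$, and then Cauchy--Schwarz gives (i). Slabs have VC dimension $O(d)$, so $\E\sup_S|P_i(S)-G_i(S)|=O(\sqrt{d/n_i})$ \cite[Chapters 3 and 4]{dl}. Hence (ii) also holds with probability $0.99$. A union bound finishes the proof.
\end{proof}

From now on, $P_1$, $P_2$ and $P$ are as in Definition \ref{goodDef}. The next lemma bounds unknown quantities by quantities that can be computed from the data.

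\begin{lemma}\label{compareLemma}
Let $Q$ be finitely supported with $\dtv(Q,P)\leq2\eps$. For every polynomial $q$ of degree at most $6$:
\begin{enumerate}[label=(\alph*)]
\item $\E_{P_i}q^2\leq2\,\E_{G_i}q^2$ and $\E_{G_i}q^2\leq4\,\E_Qq^2$ for $i=1,2$;
\item $|\E_Xq-\E_Qq|=O(\sqrt\eps)\,(\E_Qq^2)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_i=\E_{G_i}q^2$ and $s=\E_Xq^2=(s_1+s_2)/2$. Hypercontractivity, applied to $q$ and to $q^2$, gives $\E_{G_i}q^4=O(s_i^2)$ and $\E_{G_i}q^8=O(s_i^4)$. Condition (i) for $q^2$ and $q^4$ then gives $\E_{P_i}q^2=(1\pm O(\eps))s_i$ and $\E_Pq^4=O(s^2)$. The measure $(P-Q)_+$ is at most $P$ and has mass at most $2\eps$. So by Cauchy--Schwarz,
$$
\E_Qq^2\geq \E_Pq^2-(2\eps\,\E_Pq^4)^{1/2}\geq(1-O(\sqrt\eps))\,s\geq s/2\geq s_i/4.
$$
This proves (a). For (b), condition (i) gives $|\E_Xq-\E_Pq|\leq\eps\sqrt s$, and Cauchy--Schwarz gives $|\E_Pq-\E_Qq|\leq\big(4\eps\,(\E_Pq^2+\E_Qq^2)\big)^{1/2}$. Now use (a).
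\end{proof}

\section{The Poincar\'e Filter}\label{filterSec}

Call a set $S$ a \emph{$\gamma$-split} if, possibly after exchanging the two labels, $P_1(S)\geq1-\gamma$ and $P_2(S)\leq\gamma$.

\begin{proposition}\label{filterProp}
There is a polynomial time algorithm that, given $\delta$ and an $\eps$-corrupted data set $D$, returns one of the following:
\begin{itemize}
\item an $O(\delta)$-split; or
\item a distribution $Q$ on $\supp(D)$ with $\dtv(Q,P)\leq2\eps$, together with coordinates on an affine subspace containing the supports of $Q$, $P$ and $X$, in which $\cov(Q)=\delta I$ and
\begin{equation}\label{poincareEq}
\var_Q\, q\leq\E_Q|\nabla q|^2\quad\text{for all polynomials $q$ of degree at most $6$.}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Start with the measure $w=D$ and repeat these steps.
\begin{enumerate}
\item Let $Q=w/|w|$. On the affine hull $V$ of $\supp(Q)$, choose coordinates in which $Q$ has mean $0$ and covariance $\delta I$.
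\item If \eqref{poincareEq} holds, return $Q$. Otherwise take a polynomial $q$ that violates it, shifted and scaled so that $\E_Qq=0$ and $\E_Qq^2=1$.
\item If the median of $|q|$ under $Q$ exceeds $0.2$, return the set $\{x\in V:q(x)>0\}$.
\item Multiply $w(x)$ by $1-q(x)^2/\max_{\supp(w)}q^2$ for each $x\in\supp(w)$.
\end{enumerate}
Both sides of \eqref{poincareEq} are quadratic forms in the coefficients of $q$, so Step 2 is an eigenvector computation of size $\poly(d)$. Step 4 removes a point from the support, so there are at most $|\supp(D)|$ rounds.

For the analysis, write $w=g+h$. Initially $g=\min(D,P)$ and $h=D-g$, and Step 4 multiplies both by the same factor. Thus $0\leq g\leq P$ and $h\geq0$ throughout. We show by induction that
\begin{equation}\label{invariantEq}
1-|g|+|h|\leq2\eps.
\end{equation}
This is true initially. Suppose that it holds at the start of a round. Since $|w|\leq1$, both $Q$ and $P$ dominate $g$. Hence $\dtv(Q,P)\leq2\eps$, and Lemma \ref{compareLemma} applies. Part (a), for affine functions vanishing on $V$, shows that $G_i$ and $P_i$ are supported in $V$. So an output in Step 2 is correct.

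Suppose instead that Step 2 finds $q$. By Lemma \ref{compareLemma}(a) for linear functions, $\cov(G_i)\preceq4\delta I$. The Gaussian Poincar\'e inequality, followed by Lemma \ref{compareLemma}(a) for each $\partial_jq$, gives
$$
\var_{G_i}q\leq4\delta\,\E_{G_i}|\nabla q|^2\leq16\delta\,\E_Q|\nabla q|^2\leq16\delta.
$$
Put $t_i=\E_{G_i}q$. Then $\E_{P_i}(q-t_i)^2\leq32\delta$, again by Lemma \ref{compareLemma}(a). Label the components so that $t=(t_1-t_2)/2\geq0$. By Lemma \ref{compareLemma}(b), $(t_1+t_2)/2=\E_Xq=O(\sqrt\eps)$, so $t_1$ and $t_2$ are within $0.05$ of $t$ and $-t$ respectively. Chebyshev's inequality now gives
\begin{equation}\label{twoValuesEq}
P_1(|q-t|>0.1)=O(\delta),\qquad P_2(|q+t|>0.1)=O(\delta).
\end{equation}
So $|q|$ is within $0.1$ of $t$ outside a set of $Q$-measure $O(\delta+\eps)<1/2$. The median in Step 3 is therefore within $0.1$ of $t$.

If the median exceeds $0.2$, then $t>0.1$, and \eqref{twoValuesEq} shows that $\{q>0\}$ is an $O(\delta)$-split. Otherwise $t\leq0.3$, so $|t_i|\leq0.35$. Hence
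$$
\int q^2\,dg\leq\E_Pq^2\leq\big(0.35+\sqrt{32\delta}\big)^2\leq\frac14,
\qquad\text{while}\qquad
\int q^2\,dw=|w|\geq1-2\eps\geq\frac12.
$$
Step 4 thus removes at least as much mass from $h$ as from $g$, which preserves \eqref{invariantEq}.
\end{proof}

\section{Cumulant Estimation}\label{cumulantSec}

Once \eqref{poincareEq} holds, no further robust estimation is needed.

\begin{proposition}\label{cumulantProp}
Suppose that the filter returns a distribution $Q$. In the coordinates it returns, for $1\leq m\leq6$ and $i=1,2$,
$$
\|\kappa_m(X)-\kappa_m(Q)\|=O(\sqrt\eps)\qquad\text{and}\qquad\|\kappa_m(G_i)-\kappa_m(Q)\|=O(1).
$$
\end{proposition}
\begin{proof}
Define the Appell polynomials of $Q$ by
$$
\frac{e^{z\cdot x}}{M_Q(z)}=\sum_{m\geq0}\langle A_m(x),z^{\otimes m}\rangle.
$$
Here $A_m(x)$ is a symmetric tensor whose entries are polynomials of degree at most $m$ in $x$, and $A_0=1$. Averaging over $x\sim Q$ shows that $\E_QA_m=0$ for $m\geq1$. Differentiating in $x_j$ multiplies the left side by $z_j$. So for every symmetric $m$-tensor $T$, with slices $T_j$,
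$$
\partial_j\langle T,A_m(x)\rangle=\langle T_j,A_{m-1}(x)\rangle.
$$
By \eqref{poincareEq} and induction on $m$, we obtain for $1\leq m\leq6$ that
$$
\E_Q\langle T,A_m\rangle^2\leq\sum_j\E_Q\langle T_j,A_{m-1}\rangle^2\leq\sum_j\|T_j\|^2=\|T\|^2.
$$
Applying Lemma \ref{compareLemma} to $q=\langle T,A_m\rangle$ for all unit $T$ gives $\|\E_XA_m\|=O(\sqrt\eps)$ and $\|\E_{G_i}A_m\|\leq2$.

Finally, for $Y\in\{X,G_1,G_2\}$,
$$
\log M_Y-\log M_Q=\log\Big(1+\sum_{m\geq1}\langle\E_YA_m,z^{\otimes m}\rangle\Big).
$$
Thus $\kappa_m(Y)-\kappa_m(Q)$ is a fixed polynomial, without constant term, in the forms $\E_YA_1,\ldots,\E_YA_m$. Both bounds follow because the norm is submultiplicative.
\end{proof}

In particular, the filter learns a single Gaussian.

\begin{corollary}\label{singleCor}
Let $D$ be finitely supported and within total variation distance $\eps$ of a distribution that is $\eps$-good for a Gaussian $G$. From $D$ we can compute in polynomial time a Gaussian $\hat G$ with $\dtv(G,\hat G)=O(\sqrt\eps)$.
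\end{corollary}
\begin{proof}
Run the filter with $\delta$ a small absolute constant, taking $G_1=G_2=G$ and $P_1=P_2$ in its analysis. No $\gamma$-split with $\gamma<1/2$ exists, so the filter returns a distribution $Q$. Let $\hat G$ have the mean and covariance of $Q$. Now apply Proposition \ref{cumulantProp} with $m=1,2$, and Fact \ref{gaussFact}(c) with $\theta=\delta$.
\end{proof}

\section{Parameter Recovery}\label{parameterSec}

We first show how to take the root of a noisy power of a quadratic form, with an error that does not depend on the dimension.

\begin{lemma}\label{rootLemma}
Let $k\in\{2,3\}$, and let $f$ be a quadratic form with $\|f\|=O(1)$. Given a form $F$ of degree $2k$ with $\|F-f^k\|\leq\eta\leq1$, we can compute in polynomial time a quadratic form within $O(\eta^{1/(2k)})$ of $f$ if $k=3$, and of one of $\pm f$ if $k=2$.
\end{lemma}
\begin{proof}
Define a linear map on quadratic forms $u=z^TUz$, with $U$ symmetric, by
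$$
W_F(u)=\sum_{i,j}U_{ij}\big(kF\,\partial_i\partial_jF-(k-1)\,\partial_iF\,\partial_jF\big).
$$
When $F=f^k$, the chain rule turns the expression in parentheses into $k^2f^{2k-1}\partial_i\partial_jf$. Therefore
\begin{equation}\label{rankOneEq}
W_{f^k}(u)=2k^2\,\langle f,u\rangle\,f^{2k-1}.
\end{equation}
For any forms $B,C$ of degree $2k$, Lemma \ref{normLemma} bounds both $\sum_{i,j}\|B\,\partial_i\partial_jC\|^2$ and $\sum_{i,j}\|\partial_iB\,\partial_jC\|^2$ by $O(\|B\|^2\|C\|^2)$. By bilinearity and Cauchy--Schwarz, it follows that
\begin{equation}\label{perturbEq}
\|W_F(u)-W_{f^k}(u)\|=O(\eta)\,\|u\|.
\end{equation}

The algorithm computes a unit form $u$ maximizing $\|W_F(u)\|$, which is a top singular vector, and sets $\tau=\langle F,u^k\rangle/\|u^k\|^2$. It returns $\tau^{1/3}u$ if $k=3$, and $|\tau|^{1/2}u$ if $k=2$.

Let $r=\|f\|$, $s=\langle f,u\rangle$ and $e=\|f-su\|$. We claim that $r^{2k-1}(r-|s|)=O(\eta)$. This is trivial if $r=0$. Otherwise $\|W_F(u)\|\geq\|W_F(f/r)\|$, so \eqref{rankOneEq} and \eqref{perturbEq} give $\|f^{2k-1}\|(r-|s|)=O(\eta)$. The claim follows because $\|f^{2k-1}\|=\Omega(r^{2k-1})$ by Lemma \ref{normLemma}.

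Since $e^2=r^2-s^2\leq2r(r-|s|)$, the claim gives $r^{k-1}e=O(\sqrt\eta)$. As $e\leq r$ and $|s|\leq r$, we conclude that
$$
e=O(\eta^{1/(2k)})\qquad\text{and}\qquad\|F-s^ku^k\|\leq\eta+kr^{k-1}e=O(\sqrt\eta).
$$
The second bound and $\|u^k\|=\Omega(1)$ imply $|\tau-s^k|=O(\sqrt\eta)$. So the coefficient of $u$ in the output is within $O(\eta^{1/(2k)})$ of $s$ if $k=3$, and of $|s|$ if $k=2$. Together with the bound on $e$, this proves the lemma.
\end{proof}

Two applications of this lemma recover the components.

\begin{proposition}\label{parameterProp}
Let $G_i=N(\mu_i,\Sigma_i)$, with $|\mu_1-\mu_2|+\|\Sigma_1-\Sigma_2\|_F=O(1)$. Suppose we are given forms $K_m$ with $\|K_m-\kappa_m(X)\|\leq\eta$ for $1\leq m\leq6$, where $\eta$ is sufficiently small. Then we can compute in polynomial time vectors $\hat\mu_i$ and symmetric matrices $\hat\Sigma_i$ such that, up to relabeling,
$$
|\hat\mu_i-\mu_i|+\|\hat\Sigma_i-\Sigma_i\|_F=O(\eta^{1/24})\qquad(i=1,2).
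$$
\end{proposition}
\begin{proof}
Write $\log M_{G_1}=a+b$ and $\log M_{G_2}=a-b$. Then $b=\ell+p$, where
$$
\ell=(\mu_1-\mu_2)\cdot z/2\qquad\text{and}\qquad p=z^T(\Sigma_1-\Sigma_2)z/4
$$
have norm $O(1)$. It suffices to estimate the linear and quadratic parts of $a$ and of $\pm b$, since negating $b$ only exchanges the labels. We have
$$
\log M_X=a+\log\cosh b=a+\frac{b^2}{2}-\frac{b^4}{12}+\frac{b^6}{45}-\cdots.
$$
Collecting terms by degree, the cumulants of $X$ satisfy
$$
\kappa_1+\kappa_2=a+\frac{\ell^2}{2},\qquad\kappa_3=\ell p,\qquad\kappa_4=\frac{p^2}{2}-\frac{\ell^4}{12},\qquad\kappa_6=\frac{\ell^6}{45}-\frac{\ell^2p^2}{2}.
$$
In the estimates below, errors in products are bounded by submultiplicativity.

First, $45(K_6+K_3^2/2)$ is within $O(\eta)$ of $(\ell^2)^3$. Lemma \ref{rootLemma} with $k=3$ gives a quadratic form $L$ within $O(\eta^{1/6})$ of $\ell^2$. Then $K_1+K_2-L/2$ estimates $a$ to the same accuracy.

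Second, introduce a new variable $z_0$. The quadratic form $z_0\ell+p$ satisfies
$$
(z_0\ell+p)^2=z_0^2\ell^2+2z_0\kappa_3+2\kappa_4+\ell^4/6,
$$
and this is within $O(\eta^{1/6})$ of the known form $z_0^2L+2z_0K_3+2K_4+L^2/6$. Lemma \ref{rootLemma} with $k=2$ gives $\pm(z_0\ell+p)$ to error $O(\eta^{1/24})$. Its terms of degree one and zero in $z_0$ give $\ell$ and $p$, up to a common sign.
\end{proof}

\section{Putting Everything Together}\label{combineSec}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
By Lemma \ref{sampleLemma}, after doubling $\eps$ we may assume that the empirical distribution $D$ of the input is an $\eps$-corrupted data set. Let $\delta=\eps^{1/240}$. We first show how to obtain either the required Gaussians or an $O(\delta)$-split.

Run the filter. If it does not return a split, it returns a distribution $Q$, and we work in the accompanying coordinates. By Proposition \ref{cumulantProp}, the hypotheses of Proposition \ref{parameterProp} hold with $K_m=\kappa_m(Q)$ and $\eta=O(\sqrt\eps)$. We obtain estimates $\hat\mu_i,\hat\Sigma_i$ with error $O(\eps^{1/48})=O(\delta^5)$. If $\hat\Sigma_1,\hat\Sigma_2\succeq\delta^4I$, we output $\hat G_i=N(\hat\mu_i,\hat\Sigma_i)$, expressed in the original coordinates. Fact \ref{gaussFact}(c) gives $\dtv(G_i,\hat G_i)=O(\delta)$.

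Otherwise we find a unit vector $v$ with, say, $v^T\hat\Sigma_1v<\delta^4$. Let $y(x)=v\cdot(x-\hat\mu_1)$, and let $S$ be the slab $\{|y|\leq\delta^{3/2}\}$. We have $\E_{G_1}y^2\leq\delta^4+O(\delta^5)\leq2\delta^4$, so $G_1(S)\geq1-2\delta$ by Markov's inequality. On the other hand, $\E_Xy^2\geq\var_X\,y\geq\delta-O(\sqrt\eps)$ by Proposition \ref{cumulantProp} with $m=2$. Therefore
$$
\E_{G_2}y^2=2\,\E_Xy^2-\E_{G_1}y^2\geq\delta.
$$
Under $G_2$, then, $y$ is a Gaussian whose standard deviation $\sigma$ or whose mean is at least $\sqrt{\delta/2}$ in absolute value. If $\sigma=0$, this gives $G_2(S)=0$. If $\sigma>0$, the density of $y$ at distance $\rho$ from its mean is at most $1/\max(\sigma,\rho)$. It is thus $O(\delta^{-1/2})$ on $[-\delta^{3/2},\delta^{3/2}]$, and $G_2(S)=O(\delta)$. By condition (ii) of Definition \ref{goodDef}, $S$ is an $O(\delta)$-split.

It remains to finish from an $O(\delta)$-split $S$, however it was found. The restriction of $D$ to $S$ differs from $P_1/2$ in $L^1$ norm by at most
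$$
2\eps+\big(P_1(S^c)+P_2(S)\big)/2=O(\delta).
$$
So $D$ conditioned on $S$ is within $O(\delta)$ of $P_1$ in total variation. In the same way, $D$ conditioned on $S^c$ is within $O(\delta)$ of $P_2$. Apply Corollary \ref{singleCor} to each, with $O(\delta)$ in place of $\eps$. This yields $\hat G_1$ and $\hat G_2$ with $\dtv(G_i,\hat G_i)=O(\sqrt\delta)=O(\eps^{1/480})$.

The algorithm runs the filter at most three times and uses Lemma \ref{rootLemma} at most twice, so it takes time $\poly(d/\eps)$.
\end{proof}

\section{Conclusions and Further Work}\label{conclusionsSec}

We have not optimized the exponent $1/480$ or the sample size. The cumulants are estimated to error $O(\sqrt\eps)$, and the remaining loss comes from taking roots and from the treatment of thin components.

Our proof does not reach the results of \cite{lm,bdjkkv} for unequal weights or more components. The argument of Section \ref{cumulantSec} depends on the mixture only through Lemma \ref{compareLemma}. However, the median test in the filter and the $\log\cosh$ expansion both use that there are two components of equal weight. It would be interesting to find equally direct substitutes for these two steps for mixtures of $k$ Gaussians.

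\end{document}
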